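\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BC}{{\mathbb{C}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{Conjugacy separability of iterated monodromy groups\\ of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which postcritically finite quadratic polynomials over $\BC$ have a conjugacy separable iterated monodromy group: up to affine conjugation these are only $z^2$ and $z^2-2$. For every other such polynomial, no subgroup of finite index is conjugacy separable either. For instance, the elements $a^3b^3$ and $(ab)^3$ of the Basilica group are conjugate in all finite quotients, but not in the group itself. When the critical point is periodic, we also show that two level transitive elements are conjugate in all finite quotients if and only if they are conjugate in the largest nilpotent quotient of class two.
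\end{abstract}

\tableofcontents
\newpage

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $f$ be a postcritically finite quadratic polynomial over~$\BC$, and let $\Gamma$ be its iterated monodromy group. This is a finitely generated group of automorphisms of the infinite rooted binary tree. In particular it is residually finite, so its finite quotients distinguish its elements. We ask whether they also distinguish its conjugacy classes, that is, whether $\Gamma$ is \emph{conjugacy separable}.

\medskip
For the best known torsion groups acting on rooted trees the answer is positive. Leonov \cite{Leonov} proved this for the Grigorchuk group and Wilson and Zalesskii \cite{WZ} for the Gupta--Sidki groups; see also Grigorchuk and Wilson \cite{GW}. Among iterated monodromy groups the most studied one is the Basilica group, which belongs to $z^2-1$. Its conjugacy problem was solved by Grigorchuk and \.Zuk \cite{GZ}, and D'Angeli and Rodaro \cite{DR} recently showed that it is not double coset separable. Conjugacy in the closure of $\Gamma$ in the automorphism group of the tree was studied by Pink \cite{Pink2013}, but this closure accounts only for the congruence quotients, all of which are $2$-groups. As far as we know, conjugacy separability has not been decided for any $f$ other than $z^2$ and $z^2-2$, where $\Gamma$ is infinite cyclic, respectively infinite dihedral.

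\medskip
We show that these two are the only positive cases. For all other $f$, neither $\Gamma$ nor any of its subgroups of finite index is conjugacy separable (Theorem \ref{Main}). The same holds for every group of bounded or polynomial activity that contains such a subgroup (Proposition \ref{Over}).

\medskip
The elements responsible for this are \emph{odometers}, meaning that they act transitively on each level. An odometer has the form $g=(p,q)\,\sigma$, where $\sigma$ interchanges the two halves of the tree, and its \emph{descendant} $pq$ is again an odometer. Passing to descendants is the basis of the conjugacy algorithms in \cite{Leonov}, \cite{GZ}, and \cite{BBSZ}. We take the name from Pink \cite{Pink2014}, along with the observation that in $\Gamma$ this operation merely relabels and rearranges the letters of suitable words. We use it in two directions. A conjugator between descendants lifts to a conjugator one level higher, and repeating this produces conjugators in all finite quotients. On the other hand, two odometers that are conjugate in $\Gamma$ must eventually have the same descendants, and this can be ruled out combinatorially.

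\medskip
Suppose first that the critical point of $f$ is periodic of period $r\ge2$, and let $b_1,\ldots,b_r$ be the generators of $\Gamma$ given by Bartholdi and Nekrashevych \cite{BN}. A counting argument shows that, for odometers, the finite quotients of $\Gamma$ detect precisely the conjugacy class in $\Gamma/[[\Gamma,\Gamma],\Gamma]$ (Theorem \ref{PerLocal}). It follows that
$$b_1^3\,b_2^3\cdots b_r^3 \qquad\hbox{and}\qquad (b_1b_2\cdots b_r)^3$$
are conjugate in every finite quotient. To prove that they are not conjugate in~$\Gamma$ (Theorem \ref{PerMain}) we find a pattern of alternating letters which is inherited backwards, from the descendant of a word to the word itself. For the Basilica group, exponentially many conjugacy classes of words of a given length can become equal in all finite quotients (Proposition \ref{PerMany}).

\medskip
When the critical point is strictly pre-periodic the mechanism is simpler. Here $b_1\cdots b_r$ is conjugate in every finite quotient to all its powers with exponent in a certain arithmetic progression, while these powers fall into infinitely many conjugacy classes of~$\Gamma$ (Theorems \ref{PreLocal} and \ref{PreMain}).

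\medskip
Several questions remain:
\begin{enumerate}
\item[$\bullet$] Is the iterated monodromy group of a postcritically finite polynomial of arbitrary degree conjugacy separable only when it is virtually cyclic?
\item[$\bullet$] What is the analogue of Theorem \ref{PerLocal} for elements that are not odometers?
\item[$\bullet$] In the periodic case the conjugacy class of $b_1\cdots b_r$ is dense in its coset modulo $[\Gamma,\Gamma]$ (Corollary \ref{PerDense}). For which polynomials is it equal to this coset?
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General facts}

\subsection{Notation}

We write $g^x:=x^{-1}gx$ and $[g,x]:=g^{-1}g^x$. Let $T$ be the rooted tree of finite words over $\{0,1\}$, whose \emph{level} $n$ consists of the words of length~$n$. Its automorphism group $W$ acts from the right. The \emph{section} $g|_v\in W$ of $g\in W$ at a vertex $v$ is defined by $(vw)^g=v^g\,w^{g|_v}$, so that
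\begin{equation}\label{Cocycle}
(gh)|_v\ =\ g|_v\cdot h|_{v^g}.
\end{equation}
We call $g$ \emph{active} if it interchanges the vertices $0$ and~$1$. We write $g=(g|_0,g|_1)\,\sigma$ in that case and $g=(g|_0,g|_1)$ otherwise, where $\sigma$ is the involution that changes only the first letter of a word. Thus $\sigma\,(p,q)\,\sigma=(q,p)$.

\medskip
For a vertex $v$ we let $v*g$ denote the automorphism that acts as $g$ on the subtree below $v$ and trivially elsewhere. For a subgroup $M\subset W$ we let $M^{(n)}$ denote the product of the groups $v*M$ for all $v$ of level~$n$. In particular $M^{(0)}=M$ and $M^{(1)}=M\times M$.

\subsection{Descendants}

\begin{Def}
The \emph{descendant of $g\in W$ at a vertex~$v$} is $g[v]:=(g^\ell)|_v$, where $\ell$ is the length of the orbit of $v$ under~$g$. We abbreviate $Dg:=g[0]$. We call $g$ an \emph{odometer} if it is transitive on every level.
\end{Def}

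For $g=(p,q)\,\sigma$ we have $g^2=(pq,qp)$ and hence $Dg=pq$.

\begin{Lem}\label{DescProps}
For all $g,x\in W$ and all vertices $v,w$ we have:
\begin{enumerate}
\item[(a)] $g[vw]=g[v][w]$.
\item[(b)] $g^x[v^x]=g[v]^{\,x|_v}$.
\item[(c)] $g$ is an odometer if and only if $D^ng$ is active for all $n\ge0$. In that case all descendants of $g$ are odometers.
\item[(d)] If $g$ is an odometer, $m=2^am'$ with $m'$ odd, and $v$ has level $\ge a$, then $g^m[v]=g[v]^{m'}$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Parts (a) and (b) follow from (\ref{Cocycle}). An element $g$ that is transitive on the level of $v$ is transitive on the next level if and only if $g[v]$ is active; with (a) this yields~(c). In (d), if $v$ has level~$n$, its orbit under $g^m$ has length $2^{n-a}$, and $(g^m)^{2^{n-a}}=(g^{2^n})^{m'}$.
\end{Proof}

The next lemma is our obstruction to conjugacy.

\begin{Lem}\label{Obstruction}
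Let $g,h$ be odometers and let $m\ge1$ have odd part~$m'$. Suppose that $(g^m)^x=h^m$ for an element $x\in W$ that has a trivial section. Then $g[v]^{m'}=h[w]^{m'}$ for some vertices $v,w$ of the same level.
\end{Lem}

\begin{Proof}
There are vertices $v$ of arbitrarily large level with $x|_v=1$. Take $w:=v^x$ and apply Lemma \ref{DescProps} (b) and~(d).
\end{Proof}

In the other direction we have the usual formula for lifting a conjugator.

\begin{Lem}\label{Lift}
Let $g=(p,q)\,\sigma$ and $h=(p',q')\,\sigma$, where $p,q,p',q'$ lie in a subgroup $G\subset W$. Suppose that $(Dg)^z\equiv Dh$ modulo a normal subgroup $M$ of~$G$, for some $z\in G$. Then $x:=(z,\,p^{-1}zp')$ satisfies $g^x\in(M\times M)\,h$.
\end{Lem}

\begin{Proof}
We have $g^x=(p',\,p'^{-1}(Dg)^z)\,\sigma$ and $h=(p',\,p'^{-1}Dh)\,\sigma$.
\end{Proof}

\subsection{The iterated monodromy groups}

Fix an integer $r\ge1$ and $x_2,\ldots,x_r\in\{0,1\}$. We let $\Gamma\subset W$ be generated by elements $b_1,\ldots,b_r$ that are defined recursively in one of two ways. In the \emph{periodic case} we set
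\begin{equation}\label{PerRec}
b_1=(1,b_r)\,\sigma,\qquad b_i=x_i*b_{i-1}\quad\hbox{for $2\le i\le r$.}
\end{equation}
In the \emph{pre-periodic case} we also fix an integer $0<s<r$ and set
\begin{equation}\label{PreRec}
b_1=\sigma,\qquad
b_{s+1}=\begin{cases}(b_r,b_s)&\hbox{if $x_{s+1}=0$,}\\ (b_s,b_r)&\hbox{if $x_{s+1}=1$,}\end{cases}
\qquad b_i=x_i*b_{i-1}\quad\hbox{for $i\ne1,s+1$.}
\end{equation}
The following is \cite[Thm.\;5.1]{BN}, in the notation of \cite{Pink2014}.

\begin{Thm}\label{BNThm}
Let $f$ be a quadratic polynomial over $\BC$ whose postcritical set has $r<\infty$ elements. If the critical point is periodic, the iterated monodromy group of $f$ is isomorphic to one of the groups defined by (\ref{PerRec}). Otherwise it is isomorphic to one of the groups defined by (\ref{PreRec}), where $r-s$ is the length of the postcritical cycle.
\end{Thm}

The periodic case with $r=1$ belongs to $z^2$, and the pre-periodic case with $r=2$ belongs to $z^2-2$. \emph{Until Theorem \ref{Main} we exclude these two cases.}

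\medskip
Both recursions share the following feature: among the $2r$ sections $b_i|_0$ and $b_i|_1$, each generator is listed exactly once, and the remaining sections are trivial. Let $Y\subset\Gamma$ denote the finite set of all products of $b_1,\ldots,b_r$ in any order, each taken once.

\begin{Lem}\label{Basic}
\begin{enumerate}
\item[(a)] All sections of an element $g\in\Gamma$ lie in~$\Gamma$, and the number of non-trivial ones on level $n$ is bounded independently of~$n$. In particular $g$ has a trivial section.
\item[(b)] Every $y\in Y$ is an odometer, and all its descendants lie in~$Y$.
\end{enumerate}
\end{Lem}

\begin{Proof}
By induction on $n$ the generators together have at most $r$ non-trivial sections on level~$n$, and these are generators. With (\ref{Cocycle}) this implies~(a). Any $y\in Y$ is active, because $b_1$ is the only active generator. Thus $y[0]$ and $y[1]$ are products of all $2r$ sections above in some order, and so lie in~$Y$. Now (b) follows from Lemma \ref{DescProps} (a) and~(c).
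\end{Proof}

\subsection{Normal subgroups}

Let $R$ be the normal subgroup of $\Gamma$ generated by all $b_j$ with $j\ne r$ in the periodic case, and by all $b_j$ with $j\ne s,r$ in the pre-periodic case. These are the generators $b_j$ for which $b_{j+1}=x_{j+1}*b_j$. To any normal subgroup $N$ of $\Gamma$ we associate the subgroups
$$\pi(N):=\{p\mid (p,q)\in N\hbox{ for some }q\}
\qquad\hbox{and}\qquad
\rho(N):=\{p\mid (p,1)\in N\}.$$

\begin{Lem}\label{PiRho}
For all normal subgroups $N,N'$ of $\Gamma$ we have:
\begin{enumerate}
\item[(a)] $\pi(\Gamma)=\Gamma$.
\item[(b)] $\pi(N)$ and $\rho(N)$ are normal in~$\Gamma$. Every inactive element of $N$ lies in $\pi(N)\times\pi(N)$, and $\rho(N)\times\rho(N)\subset N$.
\item[(c)] $R\subset\rho(\Gamma)$.
\item[(d)] $[\rho(N),\pi(N')]\subset\rho([N,N'])$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Set $c:=b_r$ in the periodic case and $c:=1$ otherwise. Then
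\begin{equation}\label{Swap}
b_1^2=(c,c)\qquad\hbox{and}\qquad (p,q)^{b_1}=(q^c,p).
\end{equation}
So $\pi(\Gamma)$ contains $c$ and both first level sections of $b_2,\ldots,b_r$, which proves~(a). Normality in (b) follows from~(a) on conjugating by inactive elements. The rest of~(b), as well as~(c), then follows from (\ref{Swap}). Finally (d) results from $[(p,1),(p',q')]=([p,p'],1)$.
\end{Proof}

We call a normal subgroup $K$ of $\Gamma$ \emph{branching} if $1\ne K\subset\rho(K)$. Then the $K^{(n)}$ form a descending sequence of normal subgroups of~$\Gamma$. That $\Gamma$ has branching subgroups is known from \cite{BN}; we verify the precise statements that we need in Lemmas \ref{PerK} and~\ref{PreK}.

\begin{Lem}\label{Fractal}
If $K$ is branching, then $\pi^m(K)=\Gamma$ for some~$m$.
\end{Lem}

\begin{Proof}
Since $K\subset\pi(K)$, the groups $\pi^m(K)$ increase. Their union $M$ is a non-trivial normal subgroup with $\pi(M)=M$. As $\Gamma$ is finitely generated, it suffices to show that $M=\Gamma$.

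If all elements of $M$ were inactive, all their sections would lie in $M$ and be inactive, forcing $M=1$. So $M$ contains an active element~$t$. Whenever $b_{j+1}=x_{j+1}*b_j$, the inactive element $[b_{j+1},t]\in M$ has the section $b_j^{-1}$ at $x_{j+1}$. Therefore $R\subset M$.

In the periodic case we deduce that $b_1^2=(b_r,b_r)\in M$ and hence $b_r\in M$. In the pre-periodic case with $r>s+1$ we have $b_{s+1}\in M$ and hence $b_s,b_r\in M$. There remains the case $r=s+1$, in which $s\ge2$ and $\sigma\in M$. The sections of $[b_r,\sigma]\in M$ show that $b_s^{-1}b_r\in M$. This element is inactive, and one of its first level sections is $b_s$ or $b_{s-1}^{-1}b_s$. As $b_{s-1}\in R$, we again find $b_s,b_r\in M$.
\end{Proof}

The first step in the next proof is Grigorchuk's double commutator argument \cite[Thm.\;4]{Grigorchuk}.

\begin{Prop}\label{Normal}
Let $K$ be branching and set $L:=[K,\Gamma]$. Then $L\times L\subset L$, and every normal subgroup of finite index in $\Gamma$ contains $L^{(n)}$ for some~$n$.
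\end{Prop}

\begin{Proof}
By Lemma \ref{PiRho} we have $L\subset[\rho(K),\pi(\Gamma)]\subset\rho(L)$, whence the first assertion.

Let $N$ be normal of finite index. Since $\Gamma$ is infinite, some $g\in N$ moves some vertex~$v$. For $x,y\in v*K$ the element $x^g$ is supported below $v^g$ and commutes with $x$ and~$y$. Hence $[x,y]=[[g,x],y]\in N$, and so $v*[K,K]\subset N$.

Take $m$ as in Lemma \ref{Fractal} and let $w$ be the vertex $0\cdots0$ of level~$m$. For any $z\in\Gamma$ there is then an element $k\in K$ with $w^k=w$ and $k|_w=z$. For all $c\in K$ we obtain $w*[c,z]=[w*c,\,k]\in[K,K]$. Thus $vw*L\subset N$. As $\Gamma$ is transitive on each level and $L$ is normal, conjugation gives $L^{(n)}\subset N$, where $n$ is the level of~$vw$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjugacy of odometers: Periodic case}

In this section $\Gamma$ is defined by (\ref{PerRec}) with $r\ge2$. We set $K:=[\Gamma,\Gamma]$ and $L:=[K,\Gamma]$.

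\subsection{The commutator subgroup}

\begin{Lem}\label{PerK}
\begin{enumerate}
\item[(a)] $K$ is branching.
\item[(b)] For every $z\in\Gamma$ we have $(z,z)\in\Gamma$.
\item[(c)] Every element of $K$ has the form $(p,q)$ with $p,q\in R$ and $pq\in K$.
\item[(d)] The elements $b_2,\ldots,b_r$ commute with each other modulo~$L$.
\end{enumerate}
\end{Lem}

\begin{Proof}
The group $\Gamma/[R,\Gamma]$ is generated by its center and $b_r$, so it is abelian. Thus $K=[R,\Gamma]\subset[\rho(\Gamma),\pi(\Gamma)]\subset\rho(K)$. Also $[b_1,b_2]\ne1$ by (\ref{Swap}), proving~(a). Assertion (b) follows from $R\times R\subset\Gamma$ and $b_1^2=(b_r,b_r)$.

The pairs described in (c) form a normal subgroup of $\Gamma$ that contains $K\times K$. It therefore contains $[b_i,b_j]$ for $i,j\ge2$, and by (\ref{Swap}) it contains all $[b_i,b_1]$. This proves~(c). Finally, for $i,j\ge2$ one of $b_j$ and $b_j^{b_1}$ is supported in the other half of the tree than $b_i$ and so commutes with~$b_i$. Since $b_j^{b_1}\equiv b_j$ modulo~$K$, this proves~(d).
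\end{Proof}

\begin{Lem}\label{PerExp}
Let $g\in\Gamma$ be given by a word in $b_1^{\pm1},\ldots,b_r^{\pm1}$ with exponent sums $a_1,\ldots,a_r$. Then $g$ is an odometer if and only if all $a_i$ are odd. In that case $D^rg\in gK$, and $gK/L$ consists of at most $|a_1|^{r-1}$ conjugacy classes of~$\Gamma/L$.
\end{Lem}

\begin{Proof}
The element $g$ is active if and only if $a_1$ is odd, and then $Dg$ is given by a word with exponent sums $a_2,\ldots,a_r,a_1$. With Lemma \ref{DescProps} (c) this yields the first two assertions. By Lemma \ref{PerK} (d) the central subgroup $K/L$ of $\Gamma/L$ is generated by the $r-1$ commutators $[b_1,b_j]$ for $j\ge2$, and conjugation by $b_j$ acts on $gK/L$ as multiplication by $[b_1,b_j]^{a_1}$. This gives the bound.
\end{Proof}

\subsection{Odometers in finite quotients}

For an odometer $g\in\Gamma$ and $n\ge0$ let $C_n(g)$ denote the set of conjugacy classes of $\Gamma/L^{(n)}$ that are contained in $gK/L^{(n)}$.

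\begin{Lem}\label{PerCount}
We have $|C_{n+1}(g)|\le|C_n(Dg)|$.
\end{Lem}

\begin{Proof}
Consider any $h\in gK$. By Lemma \ref{PerK} (c) we have $h\equiv(p,p^{-1})\,g$ modulo $K\times K$ for some $p\in R$. Since $g$ is active and $\Gamma/K$ is abelian, conjugating $h$ by $(p,1)\in\Gamma$ gives an element congruent to~$g$. Thus every class in $C_{n+1}(g)$ has a representative in $g\,(K\times K)$. The descendant of such a representative lies in $(Dg)K$.

It now suffices to show that two elements $h=(p,q)\,\sigma$ and $h'=(p',q')\,\sigma$ of $g\,(K\times K)$ are conjugate in $\Gamma/L^{(n+1)}$ whenever $(Dh)^z\equiv Dh'$ modulo $L^{(n)}$ for some $z\in\Gamma$. Since $p\equiv p'$ modulo~$K$, the element $x=(z,p^{-1}zp')$ is congruent to $(z,z)$ modulo $K\times K$. It therefore lies in $\Gamma$ by Lemma \ref{PerK} (b), and Lemma \ref{Lift} shows that $h^x\equiv h'$ modulo $L^{(n+1)}$.
\end{Proof}

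\begin{Thm}\label{PerLocal}
Two odometers in $\Gamma$ are conjugate in every finite quotient of $\Gamma$ if and only if they are conjugate in $\Gamma/[[\Gamma,\Gamma],\Gamma]$.
\end{Thm}

\begin{Proof}
The condition is necessary, because finitely generated nilpotent groups are conjugacy separable by Blackburn \cite{Blackburn}. Conversely, let $g$ be an odometer and $n$ a multiple of~$r$. Lemmas \ref{PerCount} and \ref{PerExp} give
$$|C_n(g)|\ \le\ |C_0(D^ng)|\ =\ |C_0(g)|\ <\ \infty.$$
The natural surjection $C_n(g)\to C_0(g)$ is therefore bijective. Any $h$ that is conjugate to $g$ modulo $L$ lies in $gK$, and so it is conjugate to $g$ modulo~$L^{(n)}$. As $n$ can be arbitrarily large, Proposition \ref{Normal} finishes the proof.
\end{Proof}

\begin{Cor}\label{PerDense}
Every element of the coset $b_1\cdots b_r\,K$ is conjugate to $b_1\cdots b_r$ in every finite quotient of~$\Gamma$.
\end{Cor}

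\begin{Proof}
Combine Theorem \ref{PerLocal} with the case $a_1=\ldots=a_r=1$ of Lemma \ref{PerExp}.
\end{Proof}

\begin{Cor}\label{PerCubes}
The elements $b_1^3\cdots b_r^3$ and $(b_1\cdots b_r)^3$ are conjugate in every finite quotient of~$\Gamma$.
\end{Cor}

\begin{Proof}
Both are odometers by Lemma \ref{PerExp}. With $z:=b_2\cdots b_r$ we have, modulo~$L$,
$$(b_1z)^3\ \equiv\ b_1^3z^3\,[b_1,z]^{-3}\ \equiv\ (b_1^3z^3)^{z^{-1}},$$
and $b_1^3z^3\equiv b_1^3\cdots b_r^3$ by Lemma \ref{PerK} (d). Now apply Theorem \ref{PerLocal}.
\end{Proof}

\subsection{Positive words}

In the rest of this section a \emph{word} is a finite sequence of letters from $\{1,\ldots,r\}$, where the letter $i$ stands for~$b_i$. It is important to distinguish a word from the element of $\Gamma$ that it represents.

\medskip
We define the section $u|_\xi$ of a word $u$ at $\xi\in\{0,1\}$ by imitating (\ref{Cocycle}) and (\ref{PerRec}). Read $u$ from left to right, beginning in the state~$\xi$. A letter $i\ge2$ leaves the state unchanged and produces the letter $i-1$ if it is read in the state~$x_i$. The letter $1$ changes the state and produces the letter $r$ if it is read in the state~$1$. Nothing else is produced. Thus each letter of $u$ contributes one letter to exactly one of $u|_0$ and $u|_1$. Sections at deeper vertices are defined by iteration. If $u$ represents~$g$, then $u|_v$ represents~$g|_v$.

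\begin{Lem}\label{WordsEqual}
If two words $u,u'$ represent the same element of~$\Gamma$, then $u|_v=u'|_v$ for all vertices $v$ of sufficiently large level.
\end{Lem}

\begin{Proof}
Call a word \emph{inseparable} if it has at most one non-empty section on each level. The number of non-empty sections of a word on level $n$ is non-decreasing in $n$ and bounded by the length of the word. Hence all sufficiently deep sections of $u$ and $u'$ are inseparable. It therefore suffices to show that an inseparable word $u$ is determined by the element $g$ that it represents.

Suppose that $u$ is non-empty. Then its non-empty sections lie on a ray $v_0,v_1,\ldots$ from the root, and $u|_{v_n}$ arises from $u$ by subtracting $n$ modulo $r$ from every letter. In particular the letter $i$ of $u$ becomes the letter $1$ of $u|_{v_{i-1}}$. Two successive occurrences of the letter $1$ contribute to different sections, so no letter occurs twice in~$u$. It follows that $g|_{v_n}$ is active for infinitely many~$n$. Thus $g\ne1$, and the ray consists precisely of the vertices where $g$ has a non-trivial section. Moreover $i$ occurs in $u$ if and only if $g|_{v_{i-1}}$ is active.

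Finally let $i\ne j$ be letters of~$u$. Write $v_i=v_{i-1}\xi$, and let $j'\ne1$ be the letter of $u|_{v_{i-1}}$ that corresponds to~$j$. It contributes to the section at~$\xi$. So it precedes the letter $1$ if $x_{j'}=\xi$ and follows it otherwise. Thus $g$ also determines the order of the letters in~$u$.
\end{Proof}

Call a word \emph{odd} if every letter occurs in it an odd number of times. Such a word $u$ represents an odometer~$g$. For $v$ of level $n$ we set $u[v]:=(u^{2^n})|_v$. This is the concatenation of the sections of $u$ along the orbit of~$v$; it is again odd and represents~$g[v]$.

\medskip
A \emph{cyclic word} is a word up to rotation. Write an odd cyclic word as
$$u\ =\ 1\,B_0\;1\,B_1\cdots1\,B_{N-1},$$
where the \emph{blocks} $B_t$ do not contain the letter $1$ and are indexed modulo the odd number~$N$. Reading $u$ twice shows that, up to rotation, both $u[0]$ and $u[1]$ are equal to
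\begin{equation}\label{DWord}
Du\ :=\ \prod_{t=0}^{N-1}\ r\cdot B_{2t}|_0\cdot B_{2t+1}|_1.
\end{equation}
By induction, the cyclic word of $u[v]$ is $D^nu$ for every vertex $v$ of level~$n$.

\begin{Lem}\label{WordsMerge}
Let $g,h$ be represented by odd words $u,u'$, and let $m\ge1$ have odd part~$m'$. Suppose that $g^m$ and $h^m$ are conjugate by an element of $W$ that has a trivial section. Then $D^n(u^{m'})=D^n(u'^{\,m'})$ for all sufficiently large~$n$.
\end{Lem}

\begin{Proof}
By Lemma \ref{Obstruction} there are vertices $v,w$ of the same level such that $u^{m'}[v]$ and $u'^{\,m'}[w]$ represent the same element. By Lemma \ref{WordsEqual} these two words have identical sections on all deep levels. Concatenating the sections along an orbit of that element gives the claim.
\end{Proof}

\subsection{Alternating letters}

Fix an odd number $N$, and consider cyclic words in which every letter occurs exactly $N$ times. We say that two distinct letters \emph{alternate} in such a word if between any two successive occurrences of one there is exactly one occurrence of the other.

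\medskip
The \emph{side} of a letter $j<r$ is the number $x_{j+1}\in\{0,1\}$. A cyclic word is \emph{sorted} if, between any two successive occurrences of~$r$, all letters of side $0$ precede all letters of side~$1$. By (\ref{DWord}) every word of the form $Du$ is sorted.

\begin{Lem}\label{AltRules}
Let $i,j<r$ be letters, distinct in (b) and (c).
\begin{enumerate}
\item[(a)] If $j$ and $r$ alternate in $Du$, then $j+1$ and $1$ alternate in~$u$.
\item[(b)] If $i$ and $j$ have the same side and $i,j,r$ alternate pairwise in $Du$, then $i+1$ and $j+1$ alternate in~$u$.
\item[(c)] If $u$ is sorted, and $i$ and $j$ have different sides and alternate in~$u$, then both of them alternate with $r$ in~$u$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Since $N$ is odd, both $2t$ and $2t+1$ in (\ref{DWord}) run through all residues modulo~$N$. The hypothesis of (a) therefore means that each block $B_t$ contains the letter $j+1$ exactly once, which is the conclusion.

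In (b), each factor of (\ref{DWord}) contains $i$ and $j$ exactly once, and always in the same order. As they have the same side, they come from the same block. So every block contains $i+1$ and $j+1$ exactly once and in the same order, as required.

In (c) we may assume that $i$ has side $0$ and $j$ has side~$1$. Since $u$ is sorted, each of the $N$ intervals from an occurrence of $j$ to the next occurrence of $i$ contains the letter~$r$. This accounts for all $N$ occurrences of~$r$. Deleting all other letters thus leaves $(r\,i\,j)^N$.
\end{Proof}

Let $q$ be the smallest letter $<r$ whose side differs from that of the letter~$1$, and set $q:=r$ if there is none. In either case $q\ge2$. Put
$$S\ :=\ \{1,\ldots,q-1\}\cup\{r\}.$$

\begin{Lem}\label{AltBack}
If $u$ is sorted and the letters of $S$ alternate pairwise in $Du$, they also alternate pairwise in~$u$.
\end{Lem}

\begin{Proof}
The letters $1,\ldots,q-1$ all have the same side. By Lemma \ref{AltRules} (a) and (b) the letters $1,\ldots,q$ therefore alternate pairwise in~$u$. If $q=r$, this is the claim. Otherwise we apply Lemma \ref{AltRules} (c) to $q$ and each $j<q$, and find that $j$ alternates with~$r$.
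\end{Proof}

\begin{Prop}\label{AltProp}
Suppose that $D^nu=D^n\bigl((1\,2\cdots r)^N\bigr)$ for some $n\ge1$. Then the letters $1$ and $2$ alternate in~$u$.
\end{Prop}

\begin{Proof}
The right hand side is the $N^{\rm th}$ power of $D^n(1\,2\cdots r)$, a word containing each letter once. So all letters alternate pairwise in~$D^nu$. The words $D^ku$ for $k\ge1$ are sorted; hence descending induction with Lemma \ref{AltBack} shows that the letters of $S$ alternate pairwise in~$Du$. In particular this holds for $1$ and~$r$. Now use Lemma \ref{AltRules} (a).
\end{Proof}

\subsection{Non-conjugate odometers}

\begin{Thm}\label{PerMain}
The elements $g:=b_1^3\cdots b_r^3$ and $h:=(b_1\cdots b_r)^3$ are conjugate in every finite quotient of~$\Gamma$. For no $m\ge1$ are $g^m$ and $h^m$ conjugate by an element of $W$ that has a trivial section. In particular $g$ and $h$ are not conjugate in~$\Gamma$.
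\end{Thm}

\begin{Proof}
The first statement is Corollary \ref{PerCubes}. Suppose that the second one fails for some $m$ with odd part~$m'$. Then by Lemma \ref{WordsMerge} the word $u:=(111\,222\cdots rrr)^{m'}$ satisfies the hypothesis of Proposition \ref{AltProp} with $N=3m'$. But $1$ and $2$ do not alternate in~$u$, a contradiction. The last statement follows with Lemma \ref{Basic} (a).
\end{Proof}

For some parameters one can say much more. The following applies in particular to the Basilica group, where $r=2$.

\begin{Prop}\label{PerMany}
Assume that $x_2=\ldots=x_r$, and let $N\ge1$ be odd. Then there are at least
$$\frac{(rN)!}{r\,N^{r}\,(N!)^r}$$
words of length $rN$ whose values are pairwise non-conjugate in~$\Gamma$, but are all conjugate in every finite quotient of~$\Gamma$.
\end{Prop}

\begin{Proof}
There are at least $(rN)!/(rN\,(N!)^r)$ cyclic words containing each letter $N$ times. Under the assumption no block is divided in (\ref{DWord}), so $Du$ determines~$u$. By Lemma \ref{WordsMerge} distinct cyclic words therefore give distinct conjugacy classes of~$\Gamma$. By Lemma \ref{PerExp} they give at most $N^{r-1}$ conjugacy classes of~$\Gamma/L$. The claim follows from Theorem \ref{PerLocal} and the pigeonhole principle.
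\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjugacy of odometers: Pre-periodic case}

In this section $\Gamma$ is defined by (\ref{PreRec}) with $r\ge3$. Each $b_i^2$ is inactive, and its first level sections are trivial or again squares of generators. Hence all $b_i$ are involutions.

\subsection{A branching subgroup of finite index}

\begin{Lem}\label{PreK}
The group $\Gamma$ has a branching subgroup $K$ of finite index.
\end{Lem}

\begin{Proof}
As $\Gamma$ is infinite, it suffices to find a normal subgroup $K$ of finite index with $K\subset\rho(K)$.

\medskip
Suppose first that $s=1$, and set $K:=[R,\Gamma]$. The involutions $b_2,\ldots,b_{r-1}$ are central modulo~$K$, and $(b_1b_r)^2=(b_{r-1},b_{r-1})$ is an involution. So $\Gamma/K$ is finite. By Lemma \ref{PiRho} we have $[R,\pi(R)]\subset\rho(K)$. The sections of $b_2,\ldots,b_{r-1}$ show that $\pi(R)$ contains every generator except possibly~$b_{r-1}$, which lies in~$R$. Thus $[b_j,b_k]\in\rho(K)$ for all $2\le j\le r-1$ and all~$k$, where for $k=r-1\ne j$ we interchange the roles of $j$ and~$k$. This proves that $K\subset\rho(K)$.

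\medskip
Suppose now that $s\ge2$, so that $\sigma\in R$. We have $(b_1b_2)^2=(\sigma,\sigma)$, and for $2\le i<s$ the first level sections of the inactive element $b_ib_{i+1}$ lie in $\{1,b_{i-1},b_i,b_{i-1}b_i\}$. By induction it follows that
\begin{equation}\label{Dihedral}
(b_{s-1}b_s)^4=1.
\end{equation}
The element $b_r$ is inactive and has the section $1$ or $b_s$ at some $\xi\in\{0,1\}$. The element $b':=\xi*b_{s-1}$ is $b_s$ or $b_s^\sigma$, and (\ref{Dihedral}) implies that $(b'b_r)^4=1$. Hence $(b_sb_r)^4\in R$, and so $\Gamma/R$ is finite.

Let $H$ be the subgroup generated by $R$ and $b_sb_r$, which has index at most $2$ in~$\Gamma$, and set $K:=[R,H]$. Then $R/K$ is abelian, and each of its elements has at most two conjugates in $\Gamma/K$. So $R/K$ is generated by finitely many commuting involutions, and $K$ has finite index.

Let $C$ be the normal subgroup of all elements of $\Gamma$ that centralize $R$ modulo~$\rho(K)$. We must show that $H\subset C$. By Lemma \ref{PiRho} we have $\pi(K)\subset C$. For any inactive element $t=(t_0,t_1)\in H$ we have $[\sigma,t]=(t_1^{-1}t_0,\,t_0^{-1}t_1)\in K$, and hence $t_0\equiv t_1$ modulo~$C$. Applying this to $t=b_i$ for $i\ne1,s,r$ and to $t=b_sb_r$, we obtain the congruences
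\begin{equation}\label{Congr}
\left\{\begin{array}{ll}
b_j\equiv1 & \hbox{for all $j\not\in\{s-1,s,r-1,r\}$,}\\[3pt]
b_r\equiv b_s\ \hbox{ and }\ b_{r-1}\equiv b_{s-1}\quad & \hbox{if $r>s+1$,}\\[3pt]
b_r\equiv b_{s-1}b_s & \hbox{if $r=s+1$}
\end{array}\right.
\end{equation}
modulo~$C$. Thus $\Gamma=C\cdot\langle b_{s-1},b_s\rangle$.

We now calculate modulo~$\rho(K)$. Since $b_{s-1}\in R$ commutes with~$C$, its conjugates under $\Gamma$ are its conjugates under $\langle b_{s-1},b_s\rangle$, and by (\ref{Dihedral}) it commutes with all of them. By (\ref{Congr}) the group generated by these conjugates and $C$ contains~$R$. So $b_{s-1}$ centralizes~$R$; in other words $b_{s-1}\in C$. A second look at (\ref{Congr}) now gives $R\subset C$ and $b_sb_r\in C$, as required.
\end{Proof}

Fix such a subgroup $K$ and set $L:=[K,\Gamma]$.

\begin{Lem}\label{PreL}
The subgroups $L$ and $L\times L$ have finite index in~$\Gamma$.
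\end{Lem}

\begin{Proof}
The center of $\Gamma/L$ has finite index, so by Schur's theorem its commutator subgroup is finite. Its abelianization is generated by finitely many involutions and is finite as well. Thus $\Gamma/L$ is finite. Finally $\Gamma/(L\times L)$ embeds into $(\Gamma/L\times\Gamma/L)\rtimes\langle\sigma\rangle$.
\end{Proof}

\subsection{Powers of odometers}

Let $e$ denote the exponent of the finite group $\Gamma/(L\times L)$. It is even, because $\sigma\not\in L\times L$.

\begin{Thm}\label{PreLocal}
For every odometer $g\in\Gamma$ and every positive integer $k\equiv1\bmod e$, the elements $g$ and $g^k$ are conjugate in every finite quotient of~$\Gamma$.
\end{Thm}

\begin{Proof}
By Proposition \ref{Normal} it suffices to prove that for every $n\ge0$ and every odometer $g\in\Gamma$ there exists $x\in L$ with $g^x\equiv g^k$ modulo~$L^{(n)}$. For $n=0$ we can take $x=1$. Assume that the statement holds for~$n$, and write $g=(p,q)\,\sigma$ and $g^k=(p',q')\,\sigma$. By the choice of $e$ we have $p\equiv p'$ modulo~$L$. By Lemma \ref{DescProps} the element $Dg$ is an odometer and $D(g^k)=(Dg)^k$. So there exists $z\in L$ with $(Dg)^z\equiv D(g^k)$ modulo~$L^{(n)}$. Then $x:=(z,p^{-1}zp')$ lies in $L\times L\subset L$, and Lemma \ref{Lift} gives $g^x\equiv g^k$ modulo~$L^{(n+1)}$.
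\end{Proof}

\begin{Thm}\label{PreMain}
Set $y:=b_1\cdots b_r$ and let $k\ge1$ be odd. Then there are only finitely many odd $k'\ge1$ such that, for some $m\ge1$, the elements $y^{km}$ and $y^{k'm}$ are conjugate by an element of $W$ that has a trivial section. In particular the powers $y^k$ for $k\equiv1\bmod e$ lie in infinitely many conjugacy classes of~$\Gamma$.
\end{Thm}

\begin{Proof}
For any such $k'$, Lemmas \ref{Obstruction}, \ref{DescProps} (d), and \ref{Basic} (b) provide $p,q\in Y$ and $a\ge1$ with $p^{ka}=q^{k'a}$. If also $p^{kb}=q^{k''b}$ with $b\ge1$, then $q^{k'ab}=q^{k''ab}$, and hence $k'=k''$, because the odometer $q$ has infinite order. Thus $k'$ is determined by the pair $(p,q)$, for which there are only finitely many possibilities. The last statement follows with Lemma \ref{Basic} (a).
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjugacy separability}

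We now treat both cases together.

\begin{Prop}\label{Over}
Let $G\subset W$ be a group which contains a subgroup of finite index of~$\Gamma$, and in which every element has a trivial section. Then $G$ is not conjugacy separable.
\end{Prop}

\begin{Proof}
There are $g,h\in\Gamma$ which are conjugate in every finite quotient of~$\Gamma$, such that for no $m\ge1$ the powers $g^m$ and $h^m$ are conjugate by an element with a trivial section. In the periodic case this is Theorem \ref{PerMain}. In the pre-periodic case, by Theorems \ref{PreLocal} and \ref{PreMain} we can take $g=y$ and $h=y^k$ for any sufficiently large $k\equiv1\bmod e$.

Choose a normal subgroup $H$ of finite index in $\Gamma$ with $H\subset G$, an integer $m\ge1$ with $g^m,h^m\in H$, and representatives $t_1,\ldots,t_d$ of $\Gamma/H$. For every normal subgroup $N$ of finite index in $\Gamma$ with $N\subset H$, some $(g^m)^{t_i}$ is conjugate to $h^m$ in~$H/N$. These $N$ are closed under finite intersections, so a single $t=t_i$ works for all of them. The kernel of any homomorphism from $G$ to a finite group contains such an~$N$. Thus $(g^m)^t$ and $h^m$ are conjugate in every finite quotient of~$G$.

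Suppose that $(g^m)^{tx}=h^m$ for some $x\in G$. By assumption the sections of $x$ are trivial at a fixed positive proportion of the vertices of each large level, while by Lemma \ref{Basic} (a) the number of non-trivial sections of $t$ on a level is bounded. By (\ref{Cocycle}) the element $tx$ then has a trivial section, contrary to the choice of $g$ and~$h$.
\end{Proof}

The condition on the elements of $G$ holds whenever their number of non-trivial sections on level $n$ is $o(2^n)$, and so for all groups of bounded or polynomial activity.

\begin{Thm}\label{Main}
For a postcritically finite quadratic polynomial $f$ over $\BC$ the following are equivalent:
\begin{enumerate}
\item[(a)] The iterated monodromy group of $f$ is conjugacy separable.
\item[(b)] The iterated monodromy group of $f$ has a conjugacy separable subgroup of finite index.
\item[(c)] The polynomial $f$ is affinely conjugate to $z^2$ or to $z^2-2$.
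\end{enumerate}
\end{Thm}

\begin{Proof}
Clearly (a) implies (b). We may assume that $f(z)=z^2+c$. In Theorem \ref{BNThm}, the periodic case with $r=1$ means that $c=0$. The pre-periodic case with $r=2$ means that $c^2+c=-c\ne0$, that is, $c=-2$. In all other cases Proposition \ref{Over} and Lemma \ref{Basic} (a) show that (b) fails. So (b) implies~(c).

Finally, under (c) the group is generated by one element or by two involutions. It is thus cyclic or dihedral, and hence conjugacy separable, as are all polycyclic-by-finite groups \cite{Formanek}.
\end{Proof}

\begin{thebibliography}{99}

\bibitem{BN}
Bartholdi, L., Nekrashevych, V.: Iterated monodromy groups of quadratic polynomials,~I. \emph{Groups Geom. Dyn.} {\bf 2} (2008), 309--336.

\bibitem{Blackburn}
Blackburn, N.: Conjugacy in nilpotent groups. \emph{Proc. Amer. Math. Soc.} {\bf 16} (1965), 143--148.

\bibitem{BBSZ}
Bondarenko, I. V., Bondarenko, N. V., Sidki, S. N., Zapata, F. R.: On the conjugacy problem for finite-state automorphisms of regular rooted trees. \emph{Groups Geom. Dyn.} {\bf 7} (2013), 323--355.

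\bibitem{DR}
D'Angeli, D., Rodaro, E.: \emph{Non-closed products in branch and weakly branch groups.} Preprint 2026, arXiv:2611.14127.

\bibitem{Formanek}
Formanek, E.: Conjugate separability in polycyclic groups. \emph{J. Algebra} {\bf 42} (1976), 1--10.

\bibitem{Grigorchuk}
Grigorchuk, R. I.: Just infinite branch groups. In: \emph{New horizons in pro-$p$ groups}, Progr. Math. {\bf 184}, Birkh\"auser 2000, 121--179.

\bibitem{GW}
Grigorchuk, R. I., Wilson, J. S.: The conjugacy problem for certain branch groups. \emph{Proc. Steklov Inst. Math.} {\bf 231} (2000), 204--219.

\bibitem{GZ}
Grigorchuk, R. I., \.Zuk, A.: Spectral properties of a torsion-free weakly branch group defined by a three state automaton. \emph{Contemp. Math.} {\bf 298} (2002), 57--82.

\bibitem{Leonov}
Leonov, Yu. G.: Conjugacy problem in a class of $2$-groups. \emph{Math. Notes} {\bf 64} (1998), 496--505.

\bibitem{Pink2013}
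Pink, R.: \emph{Profinite iterated monodromy groups arising from quadratic polynomials.} Preprint 2013, arXiv:1307.5678.

\bibitem{Pink2014}
Pink, R.: \emph{Orbit length generating functions of automorphisms of a rooted regular binary tree.} Preprint, arXiv, March 2014.

\bibitem{WZ}
Wilson, J. S., Zalesskii, P. A.: Conjugacy separability of certain torsion groups. \emph{Arch. Math.} {\bf 68} (1997), 441--449.

\end{thebibliography}

\end{document}
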